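\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\phat}{^{\wedge}_{p}}
\newcommand{\lhat}{^{\wedge}_{\ell}}
\newcommand{\aM}{\mathcal{M}}
\newcommand{\Md}{\mathcal{M}^{d}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\aO}{\mathcal{O}}
\newcommand{\aP}{\mathcal{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sma}{\wedge}
\newcommand{\term}[1]{\textit{#1}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Perf}{Perf}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title[The triangulated spectrum of motives over $\bS$]
{The triangulated spectrum of non-commutative motives over the sphere spectrum}
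\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the triangulated spectrum of the dualizable non-commutative motives over $\bS$ has uncountably many closed points, coming from pro-$p$ subgroups of the absolute Galois group of $\bQ$. On these motives $THH$ is not conservative, and their Picard group has infinite rank. In contrast, the thick subcategory theorem holds for perfect $K(\bS)$-modules.
\end{abstract}

\maketitle

\section{Introduction}

Chromatic homotopy theory rests on the classification of the thick subcategories of finite spectra~\cite{DHS,HS}, or in Balmer's terms~\cite{Bal05}, on the computation of their triangulated spectrum. Algebraic $K$-theory has its own version of the stable category, the category $\aM$ of localizing non-commutative motives of Blumberg, Gepner, and Tabuada~\cite{BGT,BGT2}. It receives a symmetric monoidal functor $U$ from small idempotent-complete stable $\infty$-categories, the endomorphism ring spectrum of its unit is $K(\bS)$, and $THH$ extends to a symmetric monoidal functor from $\aM$ to spectra. Let $\Md$ be the homotopy category of dualizable motives; by Efimov's rigidity theorem~\cite{Efimov}, these are the compact objects of $\aM$. The functor $THH$ makes the triangulated spectrum of finite spectra a retract of $\Spc(\Md)$.

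Tabuada asked whether the spectrum of motives can be shown to be larger than this retract, as Balmer~\cite{Bal10} did in motivic homotopy theory by using the non-nilpotent Hopf map (see~\cite[\S1]{BM}). Blumberg and Mandell~\cite{BM} proved that $K_{*}(\bS)$ has no non-nilpotent elements of positive degree, so the endomorphisms of the unit yield no new points. Our main theorem shows that $\Spc(\Md)$ nevertheless has uncountably many new points, of arithmetic origin.

Call a closed subgroup of $\Gal(\bar\bQ/\bQ)$ \term{$p$-admissible} if it is a pro-$p$ group, is not topologically generated by two elements, lies in no decomposition group at $p$, and, when $p=2$, fixes $\sqrt{-1}$.

\begin{main}\label{thm:main}
For every prime $p$, there is an injection from the set of conjugacy classes of $p$-admissible subgroups of $\Gal(\bar\bQ/\bQ)$, which has cardinality $2^{\aleph_{0}}$, to the set of closed points of $\Spc(\Md)$. None of the resulting primes is pulled back along $THH$, and all of them restrict to the same prime of finite spectra, $\{V\mid H_{*}(V;\bF_{p})=0\}$.
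\end{main}

The motives that separate these points are invisible to $THH$ and vanish at every place of $\bQ$. In particular, conservativity and the Hasse principle both fail.

\begin{main}\label{thm:hasse}
There is a non-zero dualizable motive $M$ such that $THH(M)=0$, $M\otimes U(\bR)=0$, and $M\otimes U(\bS\lhat)=0$ for every prime $\ell$.
\end{main}

The same method produces invertible motives that are not spheres.

\begin{main}\label{thm:pic}
The group of invertible motives $L$ with $THH(L)\simeq\bS$ contains a free abelian group of infinite rank.
\end{main}

None of this can happen in the thick subcategory generated by the unit, the category of \term{Tate motives}. It is equivalent to the category of perfect $K(\bS)$-modules, and $THH$ restricts on it to base change along the trace $K(\bS)\to\bS$. Here we prove the full nilpotence and thick subcategory theorems. Applied to maps between suspensions of the unit, the following result and Nishida's theorem recover the main theorem of~\cite{BM}.

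\begin{main}\label{thm:tate}
A map of perfect $K(\bS)$-modules is tensor nilpotent if and only if its base change along $K(\bS)\to\bS$ is smash nilpotent. Consequently, this base change induces a homeomorphism of triangulated spectra, and the thick subcategories of perfect $K(\bS)$-modules correspond bijectively to those of finite spectra.
\end{main}

In~\cite{BM}, Tabuada's question is phrased for the category generated by the motives of smooth and proper categories. That category contains the Tate motives and is contained in $\Md$, and we do not determine its spectrum. Theorem~\ref{thm:tate} shows that it has no new points unless some smooth and proper category over $\bS$ has a motive that is not Tate. Theorem~\ref{thm:main} shows that if it has no new points, then it is a proper subcategory of $\Md$; see~\cite[\S2]{Ramzi} for the expectation that not all dualizable motives come from smooth and proper categories. We know of no earlier example of a dualizable motive over $\bS$ that is not Tate.

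The study of the triangulated spectrum of non-commutative motives began with Dell'Ambrogio and Tabuada~\cite{DT}. They obtained partial computations for the thick subcategory generated by the unit over a finite field, and in characteristic zero they found additional points after adjoining the non-dualizable motive of the affine line. For Tate motives in the sense of Voevodsky, see Gallauer~\cite{Gallauer} and Schemeil--Sparks~\cite{SS}. The work closest to Theorem~\ref{thm:main} is that of Balmer and Gallauer~\cite{BG1,BG2}, who computed the spectrum of Artin motives over a field and found closed points indexed by pro-$p$ subgroups of the Galois group. Our motives are $K$-theoretic versions of their Koszul objects and of the representation spheres of equivariant homotopy theory.

Over a number field, then, one expects a result like Theorem~\ref{thm:main}. Over $\bS$ one does not, since by Minkowski's theorem $\bS$ has no non-trivial connected finite \'etale algebras. What makes the theorem possible is that $K$-theory fails Galois descent. A complex of Artin motives over $\bS[1/N]$ can therefore be non-zero and yet vanish over $\bQ_{\ell}$ for each $\ell$ dividing $N$. Such a complex is already dualizable over $\bS$, even though its terms are ramified.

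\section{Reduction of Theorems~\ref{thm:main}, \ref{thm:hasse}, and~\ref{thm:pic}}

Ring spectra and algebras are commutative unless we call them associative, and we identify a ring with its Eilenberg--Mac\,Lane spectrum. We write $U(R)$ for $U(\Perf R)$, $\one$ for $U(\bS)$, and $K(X)$ for the spectrum of maps from $\one$ to a motive $X$. Then $K(U(R))$ is the non-connective $K$-theory of $R$, and $\one$ is compact~\cite[\S9]{BGT}; in particular $\Md$ is essentially small. For $R$ connective, $K_{n}(R)\cong K_{n}(\pi_{0}R)$ for $n\leq 1$ \cite{Waldhausen}, \cite[9.53]{BGT}. Every \'etale $\bZ$-algebra is $\pi_{0}$ of a unique \'etale $\bS$-algebra $S$, and maps from $S$ to a ring spectrum $R$ correspond to ring homomorphisms $\pi_{0}S\to\pi_{0}R$ \cite[\S7.5]{HA}.

\begin{prop}\label{prop:monoidal}
Let $S$ be an \'etale $\bS$-algebra. Then $U$ is symmetric monoidal as a functor from $\Perf(S)$-linear categories to $U(S)$-modules. If $S'$ is finite \'etale over $S$, then $U(S')$ is a dualizable $U(S)$-module.
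\end{prop}

\begin{proof}
The multiplication $S\sma S\to S$ is the projection onto a direct factor. For $\Perf(S)$-linear $\aC$ and $\aD$, the category $\aC\otimes\aD$ splits accordingly, with $\aC\otimes_{\Perf(S)}\aD$ as the corresponding factor. Since $U$ preserves finite products, both $U(\aC)\otimes_{U(S)}U(\aD)$ and $U(\aC\otimes_{\Perf(S)}\aD)$ are the corresponding summand of $U(\aC)\otimes U(\aD)$. For the last statement, $S'$ is perfect over $S$ and over $S'\sma_{S}S'$, so $\Perf(S')$ is dualizable over $\Perf(S)$.
\end{proof}

The theorems follow from two lemmas, which we prove in the next section. The first is a patching result of Beauville--Laszlo type. For a square-free integer $N>1$, put
\[
A=U(\bS[1/N]),\qquad B=U\Bigl(\prod_{\ell\mid N}\bS\lhat\Bigr).
\]
Then $A\otimes B\simeq\prod_{\ell\mid N}U(\bQ_{\ell})$. Also $A\otimes A\simeq A$, so $A$-modules form a full subcategory of $\aM$ and $\otimes_{A}$ agrees with $\otimes$.

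\begin{lem}\label{lem:patch}
\textup{(i)} If $Z$ is a motive such that $Z\otimes A$ and $Z\otimes B$ are dualizable over $A$ and $B$, then $Z$ is dualizable. The same holds with ``invertible'' in place of ``dualizable''.

\textup{(ii)} Let $X$ be an $A$-module and $Y$ a $B$-module with $X\otimes B\simeq A\otimes Y$ as $A\otimes B$-modules. Then there is a motive $Z$ with $Z\otimes A\simeq X$ as $A$-modules and $Z\otimes B\simeq Y$ as $B$-modules.
\end{lem}

By a \term{cyclic extension} of degree $p$ we mean a map $S\to S'$ of \'etale $\bS$-algebras inducing $\aO_{E}[1/N]\to\aO_{E'}[1/N]$ on $\pi_{0}$, where $E'/E$ is a cyclic extension of number fields of prime degree $p$, together with a generator $\sigma$ of its Galois group. We call it \term{orientable} if $(-1)^{p-1}$ is the norm of a unit of $\pi_{0}S'$. This is automatic when $p$ is odd, and also when $p=2$ and $\sqrt{-1}\in E$. The \term{transfer} $U(S')\to U(S)$ is the map induced by restriction of scalars.

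\begin{lem}\label{lem:cyclic}
For each cyclic extension $S\to S'$ there is a $U(S)$-module $T(S'/S)$, and for each orientable one there is a $U(S)$-module $M(S'/S)$, with the following properties.

\textup{(i)} The module $T(S'/S)$ has a filtration with successive quotients $U(S)$, $\Sigma U(S')$, $\Sigma^{2}U(S')$. The module $M(S'/S)$ has a filtration with these quotients followed by $\Sigma^{3}U(S)$. In both, the first attaching map is the transfer.

\textup{(ii)} As $U(S')$-modules,
\[
T(S'/S)\otimes_{U(S)}U(S')\simeq\Sigma^{2}U(S'),\qquad M(S'/S)\otimes_{U(S)}U(S')=0.
\]

\textup{(iii)} The module $T(S'/S)$ is invertible. For an $S$-algebra $R$, the $U(R)$-module $T(S'/S)\otimes_{U(S)}U(R)$ depends only on the $R$-algebra $S'\sma_{S}R$ with its automorphism $\sigma$.
\end{lem}

All of our non-vanishing statements come from the following computation.

\begin{prop}\label{prop:nonzero}
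Let $\Lambda$ be a field of characteristic zero and $r\geq1$. For $1\leq i\leq r$, let $S_{i}\to S_{i}'$ be a cyclic extension of degree $p$, and let $S_{i}\to\Lambda$ be a map such that $\Lambda_{i}=S_{i}'\sma_{S_{i}}\Lambda$ is a field. Let $X_{i}$ be the base change to $U(\Lambda)$ of either $T(S_{i}'/S_{i})$ or $M(S_{i}'/S_{i})$, and let $X$ be the tensor product of the $X_{i}$ over $U(\Lambda)$. Then $K_{n}(X)=0$ for $n<0$ and $K_{0}(X)\cong\bZ/p$.
\end{prop}

\begin{proof}
Give $X$ the tensor product filtration. By Proposition~\ref{prop:monoidal} and Lemma~\ref{lem:cyclic}(i), its $n$th quotient is the $n$th suspension of the motive of a finite \'etale $\Lambda$-algebra. This algebra is $\Lambda$ for $n=0$ and $\prod\Lambda_{i}$ for $n=1$, and the first attaching map is the sum of the transfers, up to signs. Fields have no negative $K$-groups. Hence neither does $X$, and $K_{0}(X)$ is the cokernel of $\bigoplus K_{0}(\Lambda_{i})\to K_{0}(\Lambda)=\bZ$. The image of each summand is $p\bZ$.
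\end{proof}

Now let $F\subset\bar\bQ$ be a finite Galois extension of $\bQ$ with group $G\neq1$, and let $N$ be the product of its ramified primes. For $Q\leq G$, let $S_{Q}$ be the \'etale $\bS$-algebra with $\pi_{0}S_{Q}=\aO_{F^{Q}}[1/N]$. Let $D_{\ell}\leq G$ be a decomposition group at $\ell$. Suppose that $P\leq G$ is a non-trivial $p$-subgroup such that $S_{P}\to S_{P'}$ is orientable for every subgroup $P'<P$ of index $p$. Define
\[
M_{P}=\bigotimes_{P'}M(S_{P'}/S_{P}),
\]
where the tensor product is taken over $U(S_{P})$ and runs through these subgroups $P'$.

\begin{prop}\label{prop:MP}
\textup{(i)} If $P$ is not subconjugate to $Q$, then $M_{P}\otimes U(S_{Q})=0$.

\textup{(ii)} $THH(M_{P})=0$.

\textup{(iii)} If $P$ is not subconjugate to $D_{\ell}$, then $M_{P}\otimes U(\bS\lhat)=0$.

\textup{(iv)} If $P$ is not subconjugate to $D_{\ell}$ for any $\ell\mid N$, then $M_{P}$ is dualizable in $\aM$.
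\end{prop}

\begin{proof}
We have $M_{P}\otimes U(S_{Q})\simeq M_{P}\otimes_{U(S_{P})}U(S_{P}\sma S_{Q})$. As an $S_{P}$-algebra, $S_{P}\sma S_{Q}$ is the product of the algebras $S_{P\cap gQg^{-1}}$, with $g$ running through double coset representatives. Under the hypothesis of (i), each $P\cap gQg^{-1}$ is a proper subgroup of $P$ and so lies in some $P'$. Each factor is then an algebra over some $S_{P'}$, and Lemma~\ref{lem:cyclic}(ii) gives (i).

Taking $Q=1$, we get $THH(M_{P})\sma THH(S_{1})=0$. Since $S_{1}$ is an algebra over $THH(S_{1})$, it follows that $THH(M_{P})\sma S_{1}=0$. But $THH(M_{P})$ is a module over $\bS[1/N]$, and $S_{1}$ is a non-zero free $\bS[1/N]$-module. This proves (ii).

Since $M_{P}$ is an $A$-module, $M_{P}\otimes U(\bS\lhat)\simeq M_{P}\otimes U(\bS\lhat[1/N])$. The field $F^{D_{\ell}}$ embeds in $\bQ_{\ell}$, which makes $\bS\lhat[1/N]$ an algebra over $S_{D_{\ell}}$. So (iii) follows from (i).

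Finally, $M_{P}$ has a finite filtration whose quotients are suspensions of motives of finite \'etale $\bS[1/N]$-algebras. By Proposition~\ref{prop:monoidal}, $M_{P}\simeq M_{P}\otimes A$ is dualizable over $A$. Under the hypothesis of (iv), $M_{P}\otimes B=0$ by (iii), and Lemma~\ref{lem:patch}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hasse}]
Take $F=\bQ(\sqrt5,\sqrt{29})$ and $P=G\cong(\bZ/2)^{2}$, so that $N=145$. The three quadratic subfields contain the units
\[
2+\sqrt5,\qquad 70+13\sqrt{29},\qquad 12+\sqrt{145}
\]
of norm $-1$, so $M=M_{G}$ is defined. Since $29\equiv2^{2}\pmod5$ and $5\equiv11^{2}\pmod{29}$, the groups $D_{5}$ and $D_{29}$ have order $2$. The other decomposition groups are cyclic. By Proposition~\ref{prop:MP}, $M$ is dualizable, $THH(M)=0$, and $M\otimes U(\bS\lhat)=0$ for all $\ell$. Since $F$ is real, $\bR$ is an $S_{1}$-algebra, and so $M\otimes U(\bR)=0$. By Proposition~\ref{prop:nonzero}, $K_{0}(M\otimes U(\bQ))\cong\bZ/2$.
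\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be $p$-admissible, and write $H_{F}$ for its image in $\Gal(F/\bQ)$. Call $F$ \term{large} for $H$ if $H_{F}$ is not generated by two elements, $H_{F}$ is not subconjugate to $D_{p}$, and, when $p=2$, $\sqrt{-1}\in F$. By compactness of $\Gal(\bar\bQ/\bQ)$, large fields exist, and any finite Galois extension of $\bQ$ containing a large field is large.

For $\ell\neq p$, a $p$-subgroup of $D_{\ell}$ meets the wild inertia group trivially. It therefore embeds in the tame quotient of $D_{\ell}$, which is metacyclic, and so it is generated by two elements. Thus for large $F$, the group $H_{F}$ is subconjugate to no $D_{\ell}$. The motive $M_{H_{F}}$ is then defined, and by Proposition~\ref{prop:MP} it belongs to $\Md$.

Let $\mathcal{S}_{H}$ be the class of motives
\[
V\otimes M_{H_{F_{1}}}\otimes\dotsb\otimes M_{H_{F_{s}}},\qquad s\geq0,
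\]
where the $F_{j}$ are large and $V$ is a finite spectrum with $H_{*}(V;\bF_{p})\neq0$. It contains $\one$ and is closed under tensor products. We claim that it does not contain $0$. For this we may assume $s\geq1$.

Let $\Lambda=\bar\bQ^{H}$, let $F$ be large, and put $P=H_{F}$. Then $F\cap\Lambda=F^{P}$, so $F$ and $\Lambda$ are linearly disjoint over $F^{P}$, and each $S_{P'}\sma_{S_{P}}\Lambda$ is a field. Moreover $\Lambda$ is a direct factor of $S_{P}\sma\Lambda$, so $M_{P}\otimes_{U(S_{P})}U(\Lambda)$ is a retract of $M_{P}\otimes U(\Lambda)$ as a $U(\Lambda)$-module. It follows that the tensor product of our motive with $U(\Lambda)$ has a retract $V\otimes X$, with $X$ as in Proposition~\ref{prop:nonzero}. Now $K(V\otimes X)\simeq V\sma K(X)$, and both smash factors have non-zero mod $p$ homology. This proves the claim.

By \cite[2.2, 2.11]{Bal05}, there is a minimal prime $\aP_{H}$ of $\Md$, that is, a closed point of $\Spc(\Md)$, disjoint from $\mathcal{S}_{H}$. Its restriction to finite spectra is contained in the minimal prime $\{V\mid H_{*}(V;\bF_{p})=0\}$ and so equals it. Every prime pulled back along $THH$ contains $M_{H_{F}}$, so $\aP_{H}$ is not such a prime.

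Suppose that $H$ and $H'$ are $p$-admissible and not conjugate. By compactness, there is a field $F$, large for both, such that $P=H_{F}$ and $Q=H'_{F}$ are not conjugate. After exchanging them if necessary, $P$ is not subconjugate to $Q$. Since $M_{Q}$ is a $U(S_{Q})$-module, Proposition~\ref{prop:MP}(i) gives $M_{P}\otimes M_{Q}=0$. As $M_{P}\notin\aP_{H}$, we get $M_{Q}\in\aP_{H}$. But $M_{Q}\notin\aP_{H'}$, so $\aP_{H}\neq\aP_{H'}$. Choosing one subgroup in each conjugacy class gives the injection.

It remains to count the classes; there are at most $2^{\aleph_{0}}$. Choose distinct primes $q_{0},q_{1},\dotsc$ congruent to $1$ mod $p$, with $q_{0}$ split completely in $\bQ(\zeta_{2p},\sqrt[p]{p})$. Let $E_{i}$ be the subfield of $\bQ(\zeta_{q_{i}})$ of degree $p$. Then $p$ is a $p$th power mod $q_{0}$, so it splits in $E_{0}$. The fields $E_{i}$ and $\bQ(\zeta_{2p})$ are ramified at different primes. Hence a Sylow pro-$p$ subgroup $\Pi$ of $\Gal(\bar\bQ/\bQ(\zeta_{2p}))$ surjects onto $\prod_{i}\Gal(E_{i}/\bQ)$. For a set of indices $I\supset\{0,1,2\}$, let $H_{I}\leq\Pi$ be the preimage of $\prod_{i\in I}\Gal(E_{i}/\bQ)$. It surjects onto $(\bZ/p)^{3}$ and acts non-trivially on $E_{0}$, so it is $p$-admissible. Different $H_{I}$ have different images in an abelian quotient of $\Gal(\bar\bQ/\bQ)$, so they are not conjugate.
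\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pic}]
Let $q$ and $q'$ be distinct primes congruent to $1$ mod $4$, each a square modulo the other, and put $N=qq'$. For $d=q,q',qq'$, the field $\bQ(\sqrt d)$ defines a cyclic extension of $\bS[1/N]$ of degree $2$. Let $T_{d}$ be the invertible $A$-module that Lemma~\ref{lem:cyclic} assigns to it, and put
\[
X=\Sigma^{-2}T_{q}\otimes T_{q'}\otimes T_{qq'}^{-1}.
\]
Let $\Lambda$ be a field of characteristic zero in which $q'$ is a square. By Lemma~\ref{lem:cyclic}(ii) and (iii),
\[
T_{q'}\otimes U(\Lambda)\simeq\Sigma^{2}U(\Lambda),\qquad T_{q}\otimes U(\Lambda)\simeq T_{qq'}\otimes U(\Lambda),
\]
and so $X\otimes U(\Lambda)\simeq U(\Lambda)$. By symmetry, the same holds if $q$ is a square in $\Lambda$. This applies to $\bQ_{q}$ and $\bQ_{q'}$, giving $X\otimes B\simeq A\otimes B$. Lemma~\ref{lem:patch} now provides an invertible motive $L$ with $L\otimes A\simeq X$ and $L\otimes B\simeq B$. The spectrum $THH(L)$ is invertible, hence a sphere $S^{m}$. Since $THH(B)$ is non-zero, connective, and equivalent to its $m$th suspension, $m=0$.

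By Dirichlet's theorem and quadratic reciprocity, there are infinitely many pairwise disjoint pairs $\{q_{i},q_{i}'\}$ as above. Let $L_{i}$ be the resulting motives. Suppose that a finite product $\bigotimes L_{i}^{\otimes n_{i}}$ is equivalent to $\one$, with some $n_{j}\neq0$. We may assume that $n=n_{j}$ is positive. Let $\Lambda$ be generated over $\bQ$ by the $\sqrt{q_{i}}$ with $i\neq j$, and write $q=q_{j}$, $q'=q_{j}'$. Tensoring with $U(\Lambda)$ trivializes $L_{i}$ for $i\neq j$ and leaves
\[
(T_{q}\otimes T_{q'})^{\otimes n}\otimes U(\Lambda)\simeq\Sigma^{2n}T_{qq'}^{\otimes n}\otimes U(\Lambda).
\]
None of $q$, $q'$, $qq'$ is a square in $\Lambda$. By Proposition~\ref{prop:nonzero}, $K_{0}$ of the left side is $\bZ/2$ and $K_{0}$ of the right side is zero. This contradiction shows that the $L_{i}$ are independent.
\end{proof}

\section{Proof of Lemmas~\ref{lem:patch} and~\ref{lem:cyclic}}

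\begin{proof}[Proof of Lemma~\ref{lem:patch}]
Write $\hat\bS=\prod_{\ell\mid N}\bS\lhat$, and let $\Gamma$ be the fiber of $\one\to A$. By localization, $\Gamma$ is the motive of the thick subcategory of $\Perf(\bS)$ generated by $\bS/N$. Likewise $\Gamma\otimes B$ is the motive of the thick subcategory of $\Perf(\hat\bS)$ generated by $\hat\bS/N$. Base change is an equivalence between these two categories, because $V\to V\sma\hat\bS$ is an equivalence whenever $V$ is a finite $N$-power torsion spectrum. Thus
\begin{equation}\label{eq:excision}
\Gamma\simeq\Gamma\otimes B,\qquad \Gamma\otimes A=0,\qquad \one\simeq A\times_{A\otimes B}B.
\end{equation}

In particular, $\one$ lies in the thick tensor ideal generated by the algebra $A\times B$. By \cite[3.22]{Mathew}, $\aM$ is then the totalization of the cosimplicial symmetric monoidal $\infty$-category of modules over $(A\times B)^{\otimes(\bullet+1)}$. An object of such a limit is dualizable, or invertible, exactly when its image in the zeroth term is. This proves (i).

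For (ii), let $Z$ be the pullback of
\[
X\longrightarrow X\otimes B\simeq A\otimes Y\longleftarrow Y.
\]
The right hand map becomes an equivalence after tensoring with $A$, so $Z\otimes A\simeq X$. The projection $Z\to Y$ extends to a $B$-module map $h\colon Z\otimes B\to Y$, and $h\otimes A$ is the given equivalence. By~\eqref{eq:excision}, the maps from $Z\otimes\Gamma$ to $Z\otimes B\otimes\Gamma$ and to $Y\otimes\Gamma$ are equivalences, so $h\otimes\Gamma$ is an equivalence. Hence so is $h$.
\end{proof}

The modules in Lemma~\ref{lem:cyclic} realize pieces of the exact sequence
\begin{equation}\label{eq:complex}
0\longrightarrow\bZ\longrightarrow\bZ[C_{p}]\xrightarrow{\,1-\sigma\,}\bZ[C_{p}]\longrightarrow\bZ\longrightarrow0.
\end{equation}
In equivariant terms, $T(S'/S)$ is the sphere of a faithful complex character of $C_{p}$, and $M(S'/S)$ is the cofiber of a Thom class for it. The obstruction to the Thom class is a Toda bracket, which we compute as a determinant.

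\begin{proof}[Proof of Lemma~\ref{lem:cyclic}]
Let $e\colon\Perf(S)\to\Perf(S')$ be extension of scalars, let $t$ be restriction of scalars, and let $\sigma\colon\Perf(S')\to\Perf(S')$ be extension of scalars along $\sigma$. These functors are $\Perf(S)$-linear, and we use the same letters for the induced maps of $U(S)$-modules. There are canonical $\Perf(S)$-linear natural equivalences $\alpha\colon e\to\sigma e$ and $\beta\colon t\to t\sigma$. Form the cofiber sequence
\[
U(S')\xrightarrow{\,1-\sigma\,}U(S')\xrightarrow{\ j\ }C\xrightarrow{\ \partial\ }\Sigma U(S').
\]
The equivalence $\beta$ gives a null homotopy of $t(1-\sigma)$, and so a map $\bar t\colon C\to U(S)$ with $\bar tj=t$. Define $T=T(S'/S)$ to be the cofiber of $\bar t$. It has a filtration as in (i), with attaching maps $t$ and $1-\sigma$.

Similarly, $\alpha$ gives a null homotopy of $(1-\sigma)e$, and so a map $\bar e\colon\Sigma U(S)\to C$ with $\partial\bar e=\Sigma e$. The composite $\bar t\bar e$ is an element of $K_{1}(S)$. It is the difference of the two null homotopies of $te-t\sigma e$ that come from $\alpha$ and from $\beta$. Up to sign, it is therefore the loop $(\beta e)^{-1}(t\alpha)$ at $te$ in the space $\Omega^{\infty}K(S)$ of $U(S)$-module endomorphisms of $U(S)$. The functor $te$ is smash product with the $S$-module $S'$, and this loop comes from the automorphism $\sigma^{\pm1}$ of that module.

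By \cite{BMS}, the determinant identifies $K_{1}(S)$ and $K_{1}(S')$ with the unit groups of $\pi_{0}S$ and $\pi_{0}S'$, and the transfer becomes the norm. By the normal basis theorem, the determinant of $\sigma$ is the sign of a $p$-cycle. So $\bar t\bar e$ is the unit $(-1)^{p-1}$.

Suppose that the extension is orientable, and choose $y\in K_{1}(S')$ with norm $(-1)^{p-1}$. Viewing $y$ as a map $\Sigma U(S)\to U(S')$, put $\bar e'=\bar e+jy$. Then $\bar t\bar e'=0$ and $\partial\bar e'=\Sigma e$. Therefore $\Sigma\bar e'$ lifts along $T\to\Sigma C$ to a map $u\colon\Sigma^{2}U(S)\to T$. Define $M(S'/S)$ to be the cofiber of $u$. It has a filtration as in (i), with attaching maps $t$, $1-\sigma$, and $e$. This proves (i).

By Proposition~\ref{prop:monoidal}, base change to an $S$-algebra $R$ carries the maps $e$, $t$, $\sigma$ and the homotopy $\beta$ to those of the extension $R\to S'\sma_{S}R$. This gives the second statement of (iii).

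Take $R=S'$, so that $S'\sma_{S}R$ is a product of $p$ copies of $S'$. The filtration quotients become finitely generated free $U(S')$-modules, and $e$, $\sigma$, $t$ become the diagonal, the cyclic permutation, and the sum. The base changes of $T$ and $M(S'/S)$ thus lie in the thick subcategory generated by $U(S')$, on which $K_{*}$ detects equivalences. For $M(S'/S)$, the $E^{1}$-term of the spectral sequence of the filtration is $K_{*}(S')$ tensored with~\eqref{eq:complex}. This is exact, so the base change is zero. For $T$, the left hand copy of $\bZ$ is omitted. The $E^{2}$-term is then a free $K_{*}(S')$-module on one generator in degree $2$, so the base change is $\Sigma^{2}U(S')$. This proves (ii).

It remains to show that $T$ is invertible. It is dualizable by (i) and Proposition~\ref{prop:monoidal}. In the rest of the proof, we work in the category of dualizable $U(S)$-modules. Let $J$ be the fiber of the coevaluation $U(S)\to T\otimes T^{\vee}$. By (ii), $J\otimes U(S')=0$. By (i), $T$ is equivalent to the unit modulo the thick tensor ideal generated by $U(S')$, so $J$ belongs to this ideal. Hence $J\otimes J=0$. Since $J$ is a retract of $J\otimes J^{\vee}\otimes J$, we conclude that $J=0$.
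\end{proof}

\section{Reduction of Theorem~\ref{thm:tate}}

From now on $\otimes$ denotes the tensor product of $K(\bS)$-modules. We regard $\bS$ as a $K(\bS)$-algebra through the trace, which factors through $TC(\bS)$ as a map of $E_{\infty}$ ring spectra~\cite{BGT2}. We give each Morava $K$-theory $K(n)$ an associative ring structure~\cite{Angeltveit}, with $K(0)=H\bQ$ and $K(\infty)=H\bF_{p}$.

By duality, it suffices to treat a map $g\colon K(\bS)\to W$ of perfect modules with source the unit. Let $\Theta$ be the colimit of the sequence
\[
K(\bS)\longrightarrow W\longrightarrow W^{\otimes2}\longrightarrow\dotsb
\]
given by tensoring with $g$. Call a module $Y$ \term{null} if $\Theta\otimes Y=0$. Null modules form a localizing tensor ideal. In particular, a module over a null algebra is null.

\begin{prop}\label{prop:null}
An associative $K(\bS)$-algebra $R$ is null if and only if $g^{\otimes m}$ has zero image in $\pi_{0}(W^{\otimes m}\otimes R)$ for some $m$. Consequently:

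\textup{(i)} If a filtered colimit of associative algebras is null, then one of its terms is null.

\textup{(ii)} If $R$ is null, and $R'$ is an associative algebra admitting a $K(\bS)$-module map $R\to R'$ that sends $1$ to $1$, then $R'$ is null.
\end{prop}

\begin{proof}
If $R$ is null, then $1\in\pi_{0}R$ dies at a finite stage of the colimit $\Theta\otimes R$. Conversely, if the image of $g^{\otimes m}$ is zero, then the $R$-module map $g^{\otimes m}\otimes R$ is zero. So is its tensor product with each $W^{\otimes i}$, and the colimit vanishes. Statements (i) and (ii) follow at once.
\end{proof}

We must show that if $\bS$ is null, then $K(\bS)$ is null. Blumberg and Mandell~\cite[\S2]{BM} observed that the reduced Morava $K$-homology of $TC(\bS)$ lies in odd degrees. The next proposition turns this into a statement about modules.

\begin{prop}\label{prop:odd}
Let $R\to K(n)$ be a map of associative ring spectra, surjective on homotopy groups, whose fiber $I$ has homotopy concentrated in odd degrees. Then as a left $R$-module, $I$ is a wedge of suspensions of $K(n)$.
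\end{prop}

\begin{proof}
The even part of $\pi_{*}R$ is the graded field $K(n)_{*}$, and the odd part is $\pi_{*}I$. We construct $R$-modules $R=X_{0}\to X_{1}\to\dotsb$ over $K(n)$ such that each map $X_{i}\to K(n)$ is an isomorphism on even homotopy groups.

Given $X_{i}$, choose a $K(n)_{*}$-basis of its odd homotopy groups, and let $F_{i}\to X_{i}$ be the resulting map from a free $R$-module on odd generators. This map is an isomorphism on odd homotopy groups. It is zero on even homotopy groups, since the composite $F_{i}\to K(n)$ is zero. Its cofiber $X_{i+1}$ therefore maps to $K(n)$, isomorphically on even homotopy groups, and $X_{i}\to X_{i+1}$ is zero on odd homotopy groups. The colimit of the $X_{i}$ is thus $K(n)$.

For $d$ odd, every map $\Sigma^{d}F_{i}\to I$ is zero. So each element of $\pi_{d}I$, viewed as a map $\Sigma^{d}R\to I$, extends successively over the $\Sigma^{d}X_{i}$, and hence over $\Sigma^{d}K(n)$. Applying this to a $K(n)_{*}$-basis of $\pi_{*}I$ gives the equivalence.
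\end{proof}

\begin{prop}\label{prop:tc}
Suppose that $\bS$ is null. Then $H\bQ\sma K(\bS)$ is null, and so is $K(n)\sma TC(\bS)\phat$ for all $p$ and $1\leq n\leq\infty$.
\end{prop}

\begin{proof}
Each of these algebras maps to the corresponding $K(n)\sma\bS$, which is null, by a map that is split surjective on homotopy groups. By Proposition~\ref{prop:odd}, it suffices to see that the fiber has homotopy in odd degrees. In the rational case, this follows from the equivalence $K(\bS)_{\bQ}\simeq K(\bZ)_{\bQ}$ \cite{Waldhausen} and Borel's computation~\cite{Borel}. In the other cases, it follows from the equivalence
\[
TC(\bS)\phat\simeq(\bS\vee\Sigma\mathbb{C}P^{\infty}_{-1})\phat
\]
of \cite{BHM} and the Thom isomorphism.
\end{proof}

The remaining input is the following lemma, proved in the next section.

\begin{lem}\label{lem:KZ}
If $\bS$ is null, then $K(n)\sma K(\bZ)$ is null for all $p$ and $1\leq n\leq\infty$.
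\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:tate} from Lemma~\ref{lem:KZ}]
Suppose that the base change of $g$ is smash nilpotent, so that $\bS$ is null. By Dundas' theorem~\cite{Dundas},
\[
K(\bS)\phat\simeq K(\bZ)\phat\times_{TC(\bZ)\phat}TC(\bS)\phat.
\]
Smash with $K(n)$ for $1\leq n\leq\infty$. The three terms on the right become null, by Lemma~\ref{lem:KZ}, by Proposition~\ref{prop:tc}, and because $TC(\bZ)\phat$ is an algebra over $TC(\bS)\phat$. Together with the rational case of Proposition~\ref{prop:tc}, this shows that $K(n)\sma K(\bS)$ is null for all $p$ and $0\leq n\leq\infty$.

Regard $g$ as an element of $\pi_{0}$ of the tensor algebra $R=\bigoplus_{m}W^{\otimes m}$. By Proposition~\ref{prop:null}, its Hurewicz image in each $K(n)_{*}R$ is nilpotent. The nilpotence theorem~\cite[Theorem~3]{HS} then says that $g$ is nilpotent in $\pi_{0}R_{(p)}$. So $\Theta_{(p)}=0$ for all $p$. Hence $\Theta=0$, and $g$ is tensor nilpotent. The converse is clear.

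A functor on a rigid tensor triangulated category that detects tensor nilpotence induces a surjection on triangulated spectra~\cite[1.3]{Bal18}. The unit $\bS\to K(\bS)$ provides a continuous left inverse to this surjection, which is therefore a homeomorphism. For both perfect $K(\bS)$-modules and finite spectra, every thick subcategory is a radical tensor ideal, since the category is rigid and generated by its unit. The bijection now follows from \cite[4.10]{Bal05}.
\end{proof}

\section{Proof of Lemma~\ref{lem:KZ}}

Throughout this section $\bS$ is null. For $n\geq2$, we use the Quillen--Lichtenbaum conjecture, now a theorem~\cite{Voevodsky,RO}, in the following form: the map $K(\bZ)\phat\to L_{K(1)}K(\bZ)$ is an isomorphism on homotopy groups in all sufficiently large degrees.

\begin{proof}[Proof of Lemma~\ref{lem:KZ} for $2\leq n\leq\infty$]
Let $V$ be a finite $p$-torsion spectrum of type $2$. Then $V\sma L_{K(1)}K(\bZ)=0$, so $V\sma K(\bZ)$ has only finitely many non-zero homotopy groups. Its Postnikov tower as a $K(\bS)$-module is finite, and the layers are modules over $\pi_{0}K(\bS)=\bZ$. The map $K(\bS)\to H\bZ$ factors through the trace, so $H\bZ$ is null. Hence $V\sma K(\bZ)$ is null. Since a suspension of $K(n)$ is a retract of $K(n)\sma V$, the module $K(n)\sma K(\bZ)$ is null.
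\end{proof}

For $n=1$, we pass from $TC(\bS)$ to an algebraically closed field and then descend to $\bZ$. We use Galois descent in the form due to Thomason~\cite{Thomason} and, without auxiliary hypotheses, to Clausen, Mathew, Naumann, and Noel~\cite{CMNN}: for a $G$-Galois extension of commutative rings $R\to R'$ with $G$ finite,
\begin{equation}\label{eq:descent}
L_{K(1)}K(R)\simeq(L_{K(1)}K(R'))^{hG}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:KZ} for $n=1$]
Call a commutative ring $R$ \term{good} if $K(1)\sma K(R)$ is null. An algebra over a good ring is good.

The trace $K(\bZ_{p})\phat\to TC(\bZ_{p})\phat$ is an equivalence on connective covers~\cite{HM}, and so it is a $K(1)$-equivalence. Its target is an algebra over $TC(\bS)\phat$. By Proposition~\ref{prop:tc}, $\bZ_{p}$ is good, and hence so is $\bar\bQ_{p}$. By Suslin's theorem~\cite{Suslin}, $K(\bar\bQ)\to K(\bar\bQ_{p})$ is a mod $p$ equivalence, so $\bar\bQ$ is good.

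Now $\bar\bQ$ is the filtered colimit of the rings $\aO_{F}[1/N]$, where $F/\bQ$ is finite Galois and $N$ is divisible by $p$ and by the ramified primes. By Proposition~\ref{prop:null}(i), one of these rings is good. Let $G$ be its Galois group over $\bZ[1/N]$. For a $K(1)$-local spectrum with $G$-action, the norm map from homotopy orbits to homotopy fixed points is a $K(1)$-equivalence~\cite{HSad}. Together with~\eqref{eq:descent}, this gives an equivalence of $K(\bS)$-modules
\[
K(1)\sma K(\bZ[1/N])\simeq\bigl(K(1)\sma K(\aO_{F}[1/N])\bigr)_{hG}.
\]
Null modules are closed under colimits, so $\bZ[1/N]$ is good.

Finally, consider Quillen's localization sequence~\cite{Quillen} of $K(\bZ)$-modules
\[
\bigvee_{\ell\mid N}K(\bF_{\ell})\longrightarrow K(\bZ)\longrightarrow K(\bZ[1/N]).
\]
Multiplication by the unit $\ell\in K_{1}(\bZ[1/N])$, followed by the boundary map at $\ell$, is a $K(\bZ)$-module map $K(\bZ[1/N])\to K(\bF_{\ell})$. After a change of sign if necessary, it sends $1$ to $1$. By Proposition~\ref{prop:null}(ii), each $\bF_{\ell}$ with $\ell\mid N$ is good. The localization sequence then shows that $\bZ$ is good.
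\end{proof}

\end{document}
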